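# Likelihood computation in multiple hidden Markov models: any number of sequences, at any divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The forward algorithm computes the likelihood of $k$ unaligned sequences of length $n$ in time of order $n^k$. We show that this cost can be avoided on data generated by the model, with no smallness condition on the rates of insertion, deletion or substitution. On a star phylogeny, and more generally when any number of leaves is attached to a fixed tree, the likelihood can be computed and the joint posterior of ancestors and alignment can be sampled, up to error $\eta$, in time polynomial in $n$, $k$ and $1/\eta$. In particular, a random ancestor can be reconstructed from any number of noisy descendants in polynomial time with essentially the Bayes-optimal success probability. On an arbitrary fixed phylogeny the time is $O(n\log^{k-1}n)$, which is $O(n\log n)$ for a pair hidden Markov model. The proofs rest on localization and exponential forgetting of posterior alignments.

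## 1 Introduction

### 1.1 Background

Statistical alignment treats the alignment of related sequences as a hidden variable and sums over it, instead of fixing one alignment before estimating evolutionary parameters or a phylogeny. Its basic tools are the model of Thorne, Kishino and Felsenstein (1991), called TKF, and the pair hidden Markov model, or pair-HMM (Durbin et al., 1998). Arribas-Gil, Gassiat and Matias (2006) gave pair-HMMs a rigorous statistical formulation and began the study of their maximum likelihood and Bayesian estimators. Arribas-Gil (2010) extended this study to several sequences.

These estimators presuppose that the sum over alignments can be evaluated, and this has been the main obstacle to using them. The known exact recursions visit about $n^k$ lattice points, both on a star tree (Steel and Hein, 2001) and on a general tree (Hein, Jensen and Pedersen, 2003; Lunter et al., 2003). Practitioners therefore restrict the recursion to a band (Hein et al., 2000) or run Markov chain Monte Carlo (Holmes and Bruno, 2001; Redelings and Suchard, 2005). We know of no error bound for the first approach and no mixing bound for the second. Worst-case theory is discouraging. Optimal multiple alignment is NP-hard (Wang and Jiang, 1994), and even the edit distance of two words needs nearly quadratic time under the strong exponential time hypothesis (Backurs and Indyk, 2015).

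On a star tree, recovering the ancestor is the trace reconstruction problem of Batu et al. (2004). There too, exact posterior calculations take time exponential in the number of traces (Srinivasavaradhan et al., 2021). Efficient estimators are known when there are many traces (Holden et al., 2020) or when the noise is small (Chakraborty, Das and Krauthgamer, 2021; Chen et al., 2022). They do not compute the posterior, and they are not known to attain the Bayes risk. For two sequences related by a channel with small constant mutation rates, Ganesh and Sy (2020) compute the edit distance in time $O(n\log n)$.

We prove that the likelihood and the posterior themselves are tractable at every finite divergence, with high probability over data drawn from the model. To our knowledge, this gives the first polynomial-time algorithm with such a guarantee for an unbounded number of sequences.

### 1.2 Roadmap

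Section 2 describes the models. Section 3 shows that a piece of one sequence can be located in a related sequence (Lemma 3), and that its transfer matrix is exponentially close to having rank one (Theorem 1).

Section 4 contains the main results. Theorem 2 treats any number of descendants. The forward algorithm is exponential because it tracks one position in each descendant. Theorem 1 allows us to eliminate each of these positions separately. What remains is a Markov chain on ancestral blocks of logarithmic length, which has polynomially many states. Theorem 3 gives the nearly linear algorithm for a fixed tree, and two corollaries concern reconstruction and estimation. Section 5 states the limitations.

Several ingredients are borrowed. Comparing block sums in order to recognize a trace is an idea of Holden et al. (2020), and a similar statistic is used by Jeong and Pernice (2026). Treating the true path as a posterior sample is the Nishimori identity (see Zdeborová and Krzakala, 2016). Exchanging the tails of two paths that meet goes back to Karlin and McGregor (1959). Measuring forgetting by cross-ratios is Birkhoff's (1957) method, familiar in filtering (Atar and Zeitouni, 1997).

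## 2 The multiple hidden Markov model

### 2.1 Model description

Let $\mathcal A$ be a finite alphabet. A *multiple HMM* with $d$ tapes is driven by an irreducible Markov chain $(\varepsilon_t)$ on a finite set, with transition matrix $\pi$, stationary law $\mu$ and any initial law. Each state $e$ has a nonempty set of tapes $I(e)$ and a law $h_e$ on $\mathcal A^{I(e)}$. Every tape belongs to some $I(e)$.

At step $t$, letters drawn from $h_{\varepsilon_t}$ are appended to the tapes in $I(\varepsilon_t)$. Given the chain, these draws are independent. A state together with its letters is a *column*, and a sequence of columns is an *alignment*. We always make the following assumption.

**Assumption 1.** For each tape $i$ there is a law $f_i$ that is the $i$-th marginal of $h_e$ whenever $i\in I(e)$.

Thus each tape is an i.i.d. sequence independent of the chain.

The pair-HMM has two tapes $X,Y$, three states $H,V,D$ and parameter $\theta=(\pi,f,g,h)$. State $H$ writes on $X$ with law $f$, state $V$ writes on $Y$ with law $g$, and state $D$ writes on both with law $h$. Assumption 1 says that $h$ has marginals $f$ and $g$, which is Assumption 3 of Arribas-Gil, Gassiat and Matias (2006).

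The pair-HMM can then be viewed as a channel with input $X$. A step $H$ deletes the next input letter, a step $V$ inserts a letter, and a step $D$ replaces the next input letter $x$ by a letter with law $h(x,\cdot)/f(x)$. We start the channel from $\varepsilon_0=D$. On a finite input, it stops when it would need one more letter.

### 2.2 Observations and likelihoods

We consider two observation schemes.

**(a) A fixed number of sequences.** All $k=d\ge2$ tapes are observed after an unknown number $n$ of steps. As in Arribas-Gil, Gassiat and Matias (2006), the likelihood is the quantity computed by the forward algorithm,
$$Q(y)=\sum_{s\ge1}\mathbb P(\text{the tapes read } y=(y^1,\dots,y^k)\text{ after }s\text{ steps}).$$
The posterior gives each alignment of $y$ its share of this sum.

**(b) Any number of descendants.** A fixed multiple HMM, the *core*, is run for $n$ steps. Its alignment $\omega$ is not observed. For $i=1,\dots,k$, a prescribed tape of the core is passed through a pair-HMM channel with parameter $\theta_i$, whose input law $f$ is the law of that tape. The channels act independently, and we observe their outputs $y=(y^1,\dots,y^k)$. The likelihood is
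$$Z(y)=\sum_\omega P(\omega,y),\qquad P(\omega,y)=P(\omega)\prod_{i=1}^kP_i(y^i\mid\omega).$$
A star tree is the case of a core with one tape and one state. A core with several tapes describes the internal nodes of a tree.

To decompose a channel probability, fix an output word $y$. An *interface* is a pair $a=(j,e)$, with *position* $j\ge0$ and $e\in\{H,D\}$. It records that $j$ letters have been written and that the last input letter was consumed by a step of type $e$.

A *path* from $a=(j,e)$ to $b=(j',e')$ on input $u$ is a sequence of steps that consumes $u$, writes $y_{j+1:j'}$ and ends with a step of type $e'$. Its weight is the product of its transition probabilities, starting from $e$, and of the probabilities of the letters it writes. Let $M_u(a,b)$ be the total weight of these paths. Then $M_u(a,b)\le1$ and $M_{uv}=M_uM_v$. For the empty word, $M$ is the identity.

Our algorithms compute lower bounds, whose accuracy is controlled by the following remark.

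**Lemma 1.** *Let $0\le\widehat P(\omega,y)\le P(\omega,y)$, and suppose that $\widehat P$ has total mass at least $1-\eta$. Put $\widehat Z(y)=\sum_\omega\widehat P(\omega,y)$. Then $\mathbb E[1-\widehat Z/Z]\le\eta$. If $\widehat Z(y)>0$, the law $\widehat P(\cdot,y)/\widehat Z(y)$ is within total variation distance $1-\widehat Z(y)/Z(y)$ of the posterior.*

**Proof.** The expectation equals $\sum_y(Z-\widehat Z)(y)$. Both laws dominate $\widehat P(\cdot,y)/Z(y)$, which has mass $\widehat Z(y)/Z(y)$. ∎

### 2.3 Restrictions on the parameters

Tapes $i$ and $j$ are *related* if there are functions $\varphi,\psi:\mathcal A\to[-1,1]$, centred under $f_i$ and $f_j$ respectively, such that
$$\sum_{e:\ i,j\in I(e)}\mu(e)\,h_e(\varphi\otimes\psi)>0.\tag{1}$$
For a pair-HMM this just means $h\ne f\otimes g$.

**Assumption 2** (scheme (a)). Tape 1 is related to every other tape.

**Assumption 3** (scheme (b)). All $\theta_i$ belong to a class $\Theta(\delta)$ with $\delta>0$ fixed. This class consists of the pair-HMM parameters satisfying Assumption 1 for which:

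- the entries of $\pi,f,g$ are at least $\delta$;
- the nonzero entries of $h$ are at least $\delta$;
- $\max|h-f\otimes g|\ge\delta$.

Every pair-HMM satisfying Assumption 1, with positive $\pi,f,g$ and $h\ne f\otimes g$, lies in some $\Theta(\delta)$. So the sequences may be arbitrarily divergent.

Up to boundary conventions, the TKF model on a tree is a multiple HMM (Holmes and Bruno, 2001; Hein, Jensen and Pedersen, 2003). Take an irreducible reversible substitution process at equilibrium. Then Assumption 1 holds, and Assumption 2 follows by choosing for $\varphi=\psi$ a nonconstant eigenfunction of the rate matrix. Assumption 3 holds when the insertion and deletion rates are positive and the pendant branch lengths stay in a compact subset of $(0,\infty)$.

Below, $c$ and $C$ are positive constants that depend on the model and may change from line to line. For pair-HMMs in $\Theta(\delta)$ they depend only on $\delta$ and $\mathcal A$. Running time counts arithmetic operations and draws from explicitly listed finite distributions.

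## 3 Localization and forgetting

Let $X,Y$ be two related tapes of a multiple HMM that runs forever. Let $\tau(t)$ be the number of letters on $Y$ just after $X_t$ is written, with $\tau(0)=0$.

We use two standard estimates for finite Markov chains. Let $F_t$ be the sum of a fixed function of the state over the steps up to the one that writes $X_t$. Let $\bar F$ be the stationary mean of this function, divided by the stationary frequency of steps that write on $X$. From any initial state, and for each fixed $a>0$,
$$\mathbb E(F_t-t\bar F)^2\le Ct,\qquad \mathbb P(|F_t-t\bar F|>at)\le Ce^{-ct}.\tag{2}$$
These bounds are uniform over transition matrices with entries at least $\delta$.

Let $\rho>0$ be the value of $\bar F$ for $F_t=\tau(t)$. Let $\kappa>0$ be its value for the function $h_e(\varphi\otimes\psi)$ in (1), taken to be zero on states that do not write on both tapes. On $\Theta(\delta)$, choosing centred indicators for $\varphi$ and $\pm\psi$ gives $\kappa\ge c$. We also have $c\le\rho\le C$ there.

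### 3.1 A test of relatedness

Let $J$ be an integer, and put $q=J^3$ and $L=J^4$. Given $v\in\mathcal A^L$ and a word $y$, define for $1\le m\le J$
$$S_m=\sum_{(m-1)q<i\le mq}\varphi(v_i),\qquad T_m=\sum_{\substack{(m-1)\rho q<j\le m\rho q\\ j\le|y|}}\psi(y_j).$$
The pair $(v,y)$ *passes* if
$$0.9\rho L\le|y|\le1.1\rho L,\qquad \sum_mT_m^2\le10^4\rho L,\qquad \sum_mS_mT_m\ge\kappa L/2 .$$
Otherwise, and whenever $|v|\ne L$, it *fails*.

**Lemma 2.** *For all large $J$, the following hold, with $c$ independent of $J$.*

*i) From any initial state, $(X_{1:L},Y_{1:\tau(L)})$ passes with probability at least $0.999$.*

*ii) For every fixed word $y$, the pair $(X_{1:L},y)$ passes with probability at most $e^{-cJ}$.*

**Proof.** For ii), we may assume that $y$ satisfies the second condition. The statistic $\sum S_mT_m$ is a linear combination of the independent centred variables $\varphi(X_i)$. The squares of its coefficients sum to at most $10^4\rho qL$. Hoeffding's inequality bounds the probability by $\exp(-\kappa^2J/(8\cdot10^4\rho))$.

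For i), the length condition holds with probability tending to one, by (2). Given the chain, the variables $\psi(Y_j)$ are independent and centred. Hence $\mathbb E\sum T_m^2\le\rho L$, and the second condition fails with probability at most $10^{-4}$.

Let $T_m^*$ be the sum of $\psi(Y_j)$ over $\tau((m-1)q)<j\le\tau(mq)$. By (2), the index sets of $T_m$ and $T^*_m$ have a symmetric difference of expected size at most $C\sqrt L$. So $\mathbb E(T_m-T_m^*)^2\le CJ^2$. Since $\mathbb ES_m^2\le J^3$,
$$\mathbb E\Big|\sum_mS_m(T_m-T_m^*)\Big|\le CJ^{7/2}.$$

Given the chain, the products $S_mT_m^*$ are independent, and the conditional mean of their sum is the additive functional $F_L$ that defines $\kappa$. Moreover,
$$\mathbb E[S_m^2T_m^{*2}]\le(\mathbb ES_m^4\ \mathbb ET_m^{*4})^{1/2}\le Cq^2 .$$
Together with (2), this yields $\mathbb E|\sum S_mT_m-\kappa L|\le CJ^{7/2}=o(L)$. The third condition therefore holds with probability tending to one. ∎

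### 3.2 Localization properties

Split a word $u$ of length $\ell\ge L$ into $r=\lfloor\ell/L\rfloor$ consecutive *pieces*. Each has length $L$, except the last, which takes the remainder as well.

A sequence of *cuts* $j_0\le\dots\le j_r$ assigns the segment $y_{j_{p-1}+1:j_p}$ to the $p$-th piece. It is a *match* of $u$ in $y$ if $j_r-j_0\le4\rho\ell$ and at most $r/100$ pieces fail with their segments. Its *middle cut* is $j_{\lfloor r/2\rfloor}$.

For $u=X_{s+1:s+\ell}$, the *true cuts* $\tau_0,\dots,\tau_r$ are the values of $\tau$ at the boundaries of the pieces. For another sequence of cuts, piece $p$ is *early* if $j_p\le\tau_{p-1}$, and *late* if $j_{p-1}\ge\tau_p$. In either case it is *astray*.

**Lemma 3.** *One can fix $J$ so that the following is true. Let $u=X_{s+1:s+\ell}$, and let $\mathcal J$ be a set of at most $n_0$ positions, $n_0\ge1$, which may depend on the chain. With probability at least $1-Cn_0e^{-c\ell}$:*

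*i) $\rho\ell/2\le\tau_r-\tau_0\le2\rho\ell$, and at most $r/200$ pieces fail with the true cuts;*

*ii) every match of $u$ in $Y$ with $j_0\in\mathcal J$ has at most $r/50$ pieces astray, and its middle cut lies in $[\tau_0,\tau_r]$.*

*Statement i) alone fails with probability at most $Ce^{-c\ell}$.*

**Proof.** The length bounds follow from (2). By Lemma 2 and the Markov property, the number of failures with the true cuts is stochastically dominated by $1+\mathrm{Bin}(r,10^{-3})$. This proves i).

For ii), condition on the chain and fix a sequence of cuts. The early and late pieces are then determined.

Examine any set of early pieces in increasing order. The segment assigned to the current piece, and all letters used in the previous tests, belong to columns that precede this piece. The letters of the piece are i.i.d. and independent of those columns. By Lemma 2, the piece passes with conditional probability at most $e^{-cJ}$. The same argument applies to late pieces, examined in decreasing order.

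A match with more than $r/50$ pieces astray has more than $r/200$ passing pieces that are all early or all late. For a given $j_0$, the number of admissible cut sequences is at most $\binom{\lfloor4\rho\ell\rfloor+r}{r}\le(CL)^r$. The probability that such a match exists is therefore at most
$$2n_0\,(CL)^r\,2^r\,e^{-cJr/200},$$
where $c$ and $C$ do not depend on $J$. Since $L=J^4$, this is at most $n_0e^{-r}$ once $J$ is large. We fix such a $J$.

Finally, we may assume that $r$ is large. Some piece $p\le\lfloor r/2\rfloor$ and some piece $p'>\lfloor r/2\rfloor$ are then not astray. Hence
$$\tau_0\le\tau_{p-1}<j_p\le j_{\lfloor r/2\rfloor}\le j_{p'-1}<\tau_{p'}\le\tau_r. \qquad∎$$

### 3.3 Forgetting properties

Now let $(X,Y)$ be a pair-HMM with parameter in $\Theta(\delta)$. The matrices $M_u$ refer to its output $Y$.

**Theorem 1.** *There is $\sigma>0$, depending only on $\delta$ and $\mathcal A$, such that the following holds for all $s\ge0$ and $\ell\ge1$. With probability at least $1-Ce^{-c\ell}$, the word $u=X_{s+1:s+\ell}$ satisfies*
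$$M_u(a,b)\,M_u(a',b')\le(1+Ce^{-c\ell})\,M_u(a,b')\,M_u(a',b)\tag{3}$$
*for all interfaces $a,a'$ with positions within $\sigma\ell$ of $\tau(s)$ and all $b,b'$ with positions within $\sigma\ell$ of $\tau(s+\ell)$.*

**Proof.** We may assume that $\ell$ is large. Put $m=\lceil\sigma\ell\rceil$, where $\sigma\le\rho/10$ will be chosen below. Call $(a,b)$ *admissible* if its positions are within $m$ of $\tau_0$ and $\tau_r$ respectively, and $M_u(a,b)>0$. It suffices to prove (3) when $(a,b)$ and $(a',b')$ are admissible.

For admissible $(a,b)$, let $\nu_{a,b}$ be the law on paths proportional to their weights. Each path defines cuts, namely its positions at the boundaries of the pieces.

*Step 1: the true interfaces.* Let $a_0,b_0$ be the true interfaces. Let $\mathcal F$ be the set of paths for which more than $r/200$ pieces fail. Given $u$, the word written during its transmission, and the entry and exit states, the true path has law $\nu_{a_0,b_0}$. By Lemma 3 i), $\mathbb E\,\nu_{a_0,b_0}(\mathcal F)\le Ce^{-c\ell}$.

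Markov's inequality shows that, outside an event of probability $Ce^{-c\ell}$,
$$\nu_{a_0,b_0}(\mathcal F)\le e^{-c_1\ell},\tag{4}$$
where $c_1>0$ does not depend on $\sigma$. We work on the event where (4) holds and the conclusions of Lemma 3 hold for the starting positions within $m$ of $\tau_0$. The rest of the proof takes place with $X$ and $Y$ fixed.

*Step 2: moving the interfaces.* Let $(a,b)$ and $(\tilde a,\tilde b)$ be admissible. Call an output letter *central* if its index lies in $(\tau_0+m,\ \tau_r-m-1]$. We turn a path $\gamma$ from $a$ to $b$ into a path $\tilde\gamma$ from $\tilde a$ to $\tilde b$ as follows.

1. Erase every $V$ step that writes a noncentral letter. Replace every $D$ step that writes a noncentral letter by $H$. The last step is now $H$.
2. Write the missing initial letters by $V$ steps placed at the very beginning.
3. Write the missing final letters by $V$ steps placed just before the last step. If $\tilde b$ has state $D$, write the very last letter by changing the last step to $D$ instead.

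Only $O(m)$ factors of the weight change. The old factors are at most $1$ and the new ones are at least $\delta$. For a final $D$ step, this lower bound uses $M_u(\tilde a,\tilde b)>0$.

The path $\gamma$ writes at most $4m+1$ noncentral letters. To recover $\gamma$ from $\tilde\gamma$, it is enough to know, for each of them, the type of its step and the number of input letters consumed before that step. These numbers form a nondecreasing sequence, so the map is at most $2^{4m+1}\binom{\ell+4m+1}{4m+1}$-to-one.

Consequently, any set of paths from $a$ to $b$ has weight at most
$$\Gamma=\exp\big(C\sigma\log(1/\sigma)\,\ell\big)$$
times the weight of its image, for small $\sigma$ and large $\ell$. In particular, $M_u(a_0,b_0)\le\Gamma M_u(a,b)$.

The interior cuts of $\tilde\gamma$ are those of $\gamma$, clipped to $[\tau_0+m,\tau_r-m-1]$. Consider the pieces other than the first, the last, and the at most two whose segments straddle an endpoint of this interval. Each of them either keeps its segment or receives an empty segment and fails. So $\tilde\gamma$ has at most four more passing pieces than $\gamma$.

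Every path from $a$ to $b$ writes at most $4\rho\ell$ letters. If its cuts are not a match, it therefore has more than $r/100$ failures. Its image from $a_0$ to $b_0$ then lies in $\mathcal F$. Choose $\sigma$ so small that $\Gamma^2\le e^{c_1\ell/2}$. By (4),
$$\nu_{a,b}(\text{the cuts are not a match})\le\Gamma^2e^{-c_1\ell}\le e^{-c_1\ell/2}.\tag{5}$$

*Step 3: two paths meet.* Draw $\gamma\sim\nu_{a,b}$ and $\gamma'\sim\nu_{a',b'}$ independently. Say that they *meet* if they have the same interface after consuming $t$ input letters, for some $0<t<\ell$.

Form $\lfloor r/3\rfloor$ disjoint groups of three consecutive pieces. Call a group *close* if the segments written during it by $\gamma$ and $\gamma'$ have length at most $3.3\rho L$ and share an output position.

Suppose that both paths give matches. By Lemma 3, at least
$$\lfloor r/3\rfloor-2\Big(\frac r{100}+\frac r{50}\Big)-\frac r{200}\ \ge\ \frac r4$$
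groups have the following property: all three pieces pass for $\gamma$, for $\gamma'$ and for the true cuts, and none is astray for $\gamma$ or $\gamma'$.

Such a group is close. Indeed, the middle segment of each path intersects the true middle segment, whose length is at most $1.1\rho L$. The two flanking segments of each path have length at least $0.9\rho L$. So during this group both paths write the middle letter of the true middle segment.

Now condition on the interfaces of both paths at the boundaries of the groups. This determines which groups are close, and it makes the portions of the paths in different groups independent.

In a close group, let $j+1$ be a shared output position. Each path can reach the interface $(j,H)$ on consuming the first input letter of the group, by making insertions and then one deletion. It can complete the group using only $H$ and $V$ steps, apart from its prescribed last step. This portion has weight at least $\delta^{CL}$, while all possible portions together have weight at most $1$.

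Thus, conditionally, the paths meet in each close group with probability at least a constant $c_2>0$, independently across groups. By (5),
$$\mathbb P(\gamma\text{ and }\gamma'\text{ do not meet})\le2e^{-c_1\ell/2}+(1-c_2)^{r/4}\le Ce^{-c\ell}.$$

*Step 4: exchanging tails.* If the paths meet, exchange their portions after the first meeting. This is a weight-preserving injection into the pairs of paths from $a$ to $b'$ and from $a'$ to $b$. Therefore
$$(1-Ce^{-c\ell})\,M_u(a,b)M_u(a',b')\le M_u(a,b')M_u(a',b),$$
which gives (3). ∎

## 4 Computation of likelihoods and posteriors

### 4.1 Any number of sequences

**Theorem 2.** *Consider scheme (b), with a fixed core and under Assumptions 1 and 3. There is an algorithm which, given the model, the data $y$ and an integer $N\ge nk$, runs in time polynomial in $N$ and the length of $y$, and does the following.*

*i) It computes deterministically a number $\widehat Z(y)\le Z(y)$ such that*
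$$\mathbb E\big[1-\widehat Z/Z\big]\le1/N .$$

*ii) It samples the core alignment and the $k$ channel paths from a law within total variation distance $1-\widehat Z(y)/Z(y)$ of their joint posterior.*

*The polynomial depends only on the core, $\delta$ and $\mathcal A$.*

Taking $N\ge\eta^{-2}$ gives relative error and total variation error at most $\eta$, with probability at least $1-\eta$. No relation between $n$ and $k$ is required.

**Proof.** We may increase $N$ to exceed any given constant. By (2), there is $c_0>0$ such that any $\ell$ consecutive steps of the core write at least $c_0\ell$ letters on every tape, except with probability $Ce^{-c\ell}$.

Let $\rho_i$ be the constant $\rho$ of channel $i$. Put $w=\lceil C_1\log N\rceil$ and $\ell=C_2w$. The integer $C_2$ is chosen so that, for all $i$,
$$c_0\ell\ge w,\qquad \sigma c_0\ell\ge\max(1,2\rho_i)\,w.\tag{6}$$
The constant $C_1$ is chosen below.

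If $n<\ell$, there are only $N^{O(1)}$ core alignments, and we enumerate them. Otherwise, split a candidate alignment into blocks $\omega_1,\dots,\omega_T$. Each has $\ell$ columns, except the last, which has between $\ell$ and $2\ell-1$.

*Step 1: bands.* Fix one descendant. In this step and the next, write $y$ for its sequence and $\rho$ for its constant. Let $u_t$ be the word that $\omega_t$ writes on its parent tape. Then
$$P_i(y\mid\omega)=\sum_{a_2,\dots,a_{T+1}}\ \prod_{t=1}^TM_{u_t}(a_t,a_{t+1})\ R(a_{T+1}),\qquad a_1=(0,D).\tag{7}$$
Here $R(a)$ is the probability that the channel, started from $a$ with no input left, inserts the rest of $y$ and stops.

We restrict each $a_t$ to a set $B_t$ of interfaces with positions in $[0,|y|]$.

- Let $B_1=\{a_1\}$.
- For $2\le t\le T$, suppose that $|u_t|\ge w$ and that the first $w$ letters of $u_t$ have a match in $y$. Let $\alpha$ be the middle cut of the lexicographically first such match, and let $B_t$ contain the interfaces with positions in $[\alpha-2\rho w,\alpha]$. In all other cases, let $B_t=\emptyset$.
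- Let $B_{T+1}$ contain the interfaces with positions in $[|y|-w,|y|]$.

For given data, $B_t$ depends on $\omega$ only through $\omega_t$.

*Step 2: a lower bound of rank one.* Let $M$ be the restriction of $M_{u_t}$ to $B_t\times B_{t+1}$, and put $\beta=1+N^{-3}$. Say that block $t$ is *certified* if $M$ has a positive entry and
$$M(a,b)M(a',b')\le\beta\,M(a,b')M(a',b)\qquad\text{for all }a,a',b,b'.$$
The algorithm checks this condition directly.

For a certified block, take the first $(a^*,b^*)$ with $M(a^*,b^*)>0$, and set
$$\xi_t(a)=M(a,b^*),\qquad \zeta_t(b)=\frac{M(a^*,b)}{\beta\,M(a^*,b^*)}.$$
The certificate gives
$$\xi_t(a)\zeta_t(b)\le M(a,b)\le\beta^2\,\xi_t(a)\zeta_t(b).\tag{8}$$
For an uncertified block, set $\xi_t=\zeta_t=0$. In both cases, $\xi_t$ and $\zeta_t$ depend only on $\omega_t$ and $\omega_{t+1}$.

Restrict the sum (7) to the bands and replace each matrix by its lower bound. The sums over the interfaces separate, and we obtain
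$$\widehat P_i(y\mid\omega)=\xi_1(a_1)\ \prod_{t=2}^T\Big(\sum_{a\in B_t}\zeta_{t-1}(a)\xi_t(a)\Big)\ \sum_{a\in B_{T+1}}\zeta_T(a)R(a)\ \le\ P_i(y\mid\omega).\tag{9}$$
Each factor involves at most three consecutive blocks.

*Step 3: the algorithm.* For the complete data, define
$$\widehat P(\omega,y)=P(\omega)\prod_{i=1}^k\widehat P_i(y^i\mid\omega)\le P(\omega,y).$$
The columns of the core form a Markov chain. So, by (9), $\widehat P(\omega,y)$ is again a product of factors that each involve at most three consecutive blocks. Adding descendants changes the values of these factors, but not the set of their arguments.

Three consecutive blocks contain at most $4\ell$ columns, so they can take only $e^{O(\ell)}=N^{O(1)}$ values. Matches and transfer matrices are computed by dynamic programming. Thus all factors can be tabulated in polynomial time.

The forward–backward algorithm, with pairs of consecutive blocks as states, now computes $\widehat Z=\sum_\omega\widehat P(\omega,y)$ and samples from $\widehat P(\cdot,y)/\widehat Z$. The Viterbi algorithm finds a maximizer of $\widehat P(\cdot,y)$. Given the sampled $\omega$, the channel paths are independent under the posterior. We sample each exactly, using the usual algorithm for two sequences. If $\widehat Z=0$, the sample may be arbitrary.

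*Step 4: the mass lost.* Continue the core and the channels forever. Each descendant and its parent tape then form a pair-HMM, to which Section 3 applies. Consider the event on which the following hold for every descendant.

1. Its observed length is at most $N^3$, and its final run of insertions has length at most $w$.
2. Every block writes at least $c_0\ell$ letters on its parent tape.
3. The conclusions of Lemma 3 hold, with $\mathcal J=\{0,\dots,N^3\}$, for every subword of length $w$ within the first $n$ letters of that tape.
4. Inequality (3) holds, with factor at most $\beta$ and for all the interfaces specified in Theorem 1, for every subword of length at least $c_0\ell$ within those $n$ letters.

Each expected output length is at most $Cn$. So the length bound fails for some descendant with probability at most $Cnk/N^3\le C/N^2$. All the other requirements together fail with probability at most $N^Ce^{-cw}$, with constants independent of $C_1$. We choose $C_1$ so that this is at most $N^{-2}$.

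On this event, consider the true $\omega$ and a block $t$ with $2\le t\le T$. The prefix of $u_t$ has a match, given by its true cuts. By Lemma 3, the middle cut $\alpha$ of the selected match lies between the true entry position and that position plus $2\rho w$. So the true entry interface belongs to $B_t$, and every position in $B_t$ is within $2\rho w$ of it. The true first and last interfaces belong to $B_1$ and $B_{T+1}$ as well. By (6) and requirement 4, all blocks are certified.

Now sum the joint law over the configurations in which all blocks are certified and all true interfaces lie in their bands. There are at most $nk$ matrices to which we apply the upper bound in (8). We obtain
$$\sum_{\omega,y}\widehat P(\omega,y)\ge\beta^{-2nk}\,(1-CN^{-2})\ge1-1/N$$
for large $N$. Lemma 1 completes the proof. ∎

### 4.2 A fixed phylogeny

**Theorem 3.** *Consider scheme (a) under Assumptions 1 and 2, and fix $A>0$. There is a deterministic algorithm that runs in time $O(n\log^{k-1}n)$ and computes $\widehat Q\le Q$ with*
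$$\mathbb E\big[1-\widehat Q/Q\big]\le Cn^{-A}.$$
*Within the same time, one can sample an alignment from a law within total variation distance $1-\widehat Q/Q$ of the posterior. The constants depend on the model and on $A$.*

**Proof.** Let $|y|$ be the total observed length, so that $n\le|y|\le kn$. Put $w=\lceil C_3\log(2+|y|)\rceil$, and split $y^1$ into blocks of length $w$.

For each tape $i\ge2$, let $\rho_i$ be the constant $\rho$ of the pair of tapes $(1,i)$, and set $\alpha_0^i=0$. For each complete block $t=1,2,\dots$, search for a match in $y^i$ with all cuts in $[\alpha_{t-1}^i,\ \alpha_{t-1}^i+4\rho_iw]$. Let $\alpha_t^i$ be its middle cut. If a search fails, return $\widehat Q=0$.

Each search maximizes the number of passing pieces by dynamic programming over the piece index and the cut position. A passing segment has boundedly many possible lengths, and failing segments are handled by running maxima. One search therefore costs $O(w^2)$, and all of them together cost $O(nw)$.

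Define the band to be the set of lattice points $(j_1,\dots,j_k)$ such that
$$\alpha_t^i\le j_i\le\alpha_t^i+4\rho_iw\quad\text{for all }i\ge2,\qquad t=\lfloor j_1/w\rfloor .$$
It has $O(nw^{k-1})$ points. Let $\widehat Q$ be the total weight of the alignments of $y$ that stay in the band. The forward algorithm computes $\widehat Q$, and stochastic traceback samples such an alignment, in the stated time.

Consider now a run of $s$ steps, viewed as the beginning of an infinite run. Apply Lemma 3 with $\mathcal J=\{0,\dots,s\}$ to each tape $i\ge2$, each possible value of $w$, and each of the first $s+1$ blocks. If $C_3$ is large, all its conclusions hold except with probability $Cs^{-A-1}$.

On this event, we claim that all searches succeed and that
$$\tau((t-1)w)\le\alpha_t^i\le\tau(tw)\qquad(t\ge1).$$
Indeed, this statement for $t$, or the equality $\alpha_0^i=0$ when $t=0$, combines with Lemma 3 i) to give
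$$[\tau(tw),\tau((t+1)w)]\subset[\alpha_t^i,\ \alpha_t^i+4\rho_iw].\tag{10}$$
If block $t+1$ is complete, its true cuts are therefore a match in the search interval. Lemma 3 ii) then gives the statement for $t+1$. By (10), the true alignment stays in the band.

Finally, the probability of observing $y$ after $n$ steps is at most $Q(y)$. Also, every alignment of a possible observation has at least $n/k$ steps. Hence
$$\mathbb E\big[1-\widehat Q/Q\big]\le\sum_{y:\ n\le|y|\le kn}(Q-\widehat Q)(y)\le\sum_{s\ge n/k}Cs^{-A-1}\le Cn^{-A}.$$
The total variation bound follows as in Lemma 1. ∎

### 4.3 Statistical consequences

Consider the star tree, with ancestor $X_{1:n}$, under Assumption 3. The first consequence is that computation is no obstacle to reconstruction, however many descendants the task turns out to require.

**Corollary 1.** *For all $n,k$ and $N\ge nk$, there is an estimator $\widehat X$, computable in polynomial time, such that*
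$$\mathbb P(\widehat X=X_{1:n})\ge\sup_{\widetilde X}\mathbb P(\widetilde X=X_{1:n})-1/N ,$$
*where the supremum runs over all estimators. Moreover, the expected edit distance between the ancestor and the sample from Theorem 2 is at most twice the Bayes risk for edit distance, plus $n/N$.*

**Proof.** Let $\widehat X$ maximize $\widehat P(\cdot,y)$. Its success probability is at least
$$\sum_y\max_x\widehat P(x,y)\ge\sum_y\max_xP(x,y)-1/N,$$
and the last sum is the optimal success probability.

An exact posterior sample has the same joint law with the data as the ancestor. By the triangle inequality, its expected distance to the ancestor is at most twice that of any estimator. Replacing it by the approximate sample adds at most $n/N$. ∎

For parameter estimation, likelihoods must also be evaluated at values that did not generate the data. Suppose that all branches share the parameter $\theta_0$, and write $\mathbb E_0$ for the corresponding expectation.

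**Corollary 2.** *Let $B\subset\Theta(\delta)$ be a finite set containing $\theta_0$, and run the algorithm of Theorem 2 for each $\theta\in B$.*

*i) A maximizer $\widehat\theta$ of $\widehat Z_\theta$ satisfies $\mathbb E_0\big[1-Z_{\widehat\theta}/\max_{\theta\in B}Z_\theta\big]\le|B|/N$.*

*ii) For a prior $\nu$ on $B$ with $\nu(\theta_0)>0$, the law proportional to $\nu(\theta)\widehat Z_\theta$ is within expected total variation distance $1/(N\nu(\theta_0))$ of the posterior.*

**Proof.** For every $\theta\in B$,
$$\mathbb E_0\frac{Z_\theta-\widehat Z_\theta}{Z_{\theta_0}}\le\sum_y(Z_\theta-\widehat Z_\theta)(y)\le\frac1N .$$
For i), sum over $\theta$ and use $\max_BZ_\theta\ge Z_{\theta_0}$. For ii), average with respect to $\nu$, use $\sum_\theta\nu(\theta)Z_\theta\ge\nu(\theta_0)Z_{\theta_0}$, and argue as in Lemma 1. ∎

Thus the likelihood can be maximized globally over any parameter grid of polynomial size that contains the true value, in polynomial time and without first choosing an alignment.

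## 5 Limitations

The guarantees concern data drawn from the model. On arbitrary inputs, the algorithms still return lower bounds on the likelihood, but these may be poor.

The exponent in Theorem 2 grows as $\delta$ decreases, and our constants are far too large for direct implementation. That theorem also needs both insertions and deletions to have positive probability, so it does not cover the pure deletion channel.

Finally, we have not obtained polynomial time for binary trees with a growing number of internal nodes. For those trees, Theorem 3 replaces $n^k$ by $n\log^{k-1}n$, with a constant that depends on the tree. A natural route to polynomial time would be a version of Theorem 1 for the channel from a node to all the leaves below it, with constants independent of the subtree.
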